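# A short dynamical proof of the blow-down theorem for geometrically finite convergence actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda, Oguni and Yamagata proved that one geometrically finite convergence action of a countable group maps equivariantly to another whenever the parabolic subgroups of the first are parabolic for the second. We give a short proof from the definitions, with no finite generation hypothesis. It uses no hyperbolic space, no form of Yaman's theorem and no Floyd boundary.

## 1. Introduction

Let a countable group $G$ act by homeomorphisms on an infinite compact metrizable space $X$. We use the definitions of [MOY].

A sequence of distinct elements $g_n$ is a *convergence sequence*, with *attracting point* $a$ and *repelling point* $b$, if $g_n\to a$ locally uniformly on $X\setminus\{b\}$ and $g_n^{-1}\to b$ locally uniformly on $X\setminus\{a\}$. The action is a *convergence action* if every sequence of distinct elements has such a subsequence.

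A point $p$ is *conical* if, for some convergence sequence, $g_np$ converges to a point other than the attracting point. An element is *loxodromic* if it has infinite order and exactly two fixed points. A subgroup is *parabolic* if it is infinite, has no loxodromic element and fixes exactly one point, called a *parabolic point*. A parabolic point $p$ is *bounded* if its maximal parabolic subgroup $P$ satisfies $PL=X\setminus\{p\}$ for some compact set $L$. A convergence action is *geometrically finite* if every point is conical or bounded parabolic.

**Theorem** ([MOY, Theorem 1.1]). *Let a countable group $G$ have geometrically finite convergence actions on compact metrizable spaces $X$ and $Y$. Suppose that every maximal parabolic subgroup for $X$ is contained in a parabolic subgroup for $Y$. Then there is a $G$-equivariant continuous map $X\to Y$.*

### Earlier proofs

The Kleinian case is due to Tukia [T1], building on work of Floyd. I know of three approaches to general convergence actions.

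1. Matsuda, Oguni and Yamagata [MOY] use Yaman's theorem [Ya] and Hruska's work on countable groups [H] to identify $X$ and $Y$ with boundaries of Groves–Manning cusped spaces. They compare quasigeodesics in four graphs, using lifting results of Bowditch and W. Yang, and apply Mitra's criterion.
2. For finitely generated $G$, both spaces are quotients of a Floyd boundary by Gerasimov's theorem [G]. The result then follows from the description of the fibres by Gerasimov and Potyagailo [GP1]; see also [WY].
3. Gerasimov and Potyagailo [GP3] treat arbitrary groups, with convergence actions that are cocompact on pairs. They deduce the theorem from a criterion for the existence of a third action mapping onto both. This rests on the fine hyperbolic graphs of [GP2] and on a theory of geodesic flows and quasiconvex subgroups. Their result also covers non-metrizable spaces, which we do not consider.

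### What is new

The contribution is a direct proof of the full theorem. We join any two elements $g,h\in G$ by a path from each of whose vertices $g$ and $h$ look far apart in $X$. If $g$ and $h$ are far apart in $Y$, a halving argument forces this path to visit a fixed finite set. Hence $g$ and $h$ cannot be very close in $X$.

Two observations replace the machinery above. First, the paths come from nested balls, and the nesting alone bounds their growth linearly. Second, the halving argument allows jumps along parabolic cosets, and it works with word length in a finite set that need not generate $G$. So no third space is needed, and infinitely generated groups require no extra work.

The proof occupies Sections 3 and 4. It uses three standard facts about a single action, stated in Section 2. The appendix proves these too, so nothing depends on a cited result about convergence groups or relative hyperbolicity.

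### Borrowed ideas

Coding by nested sets goes back to Sullivan [S]. Lemma 2 is a variant of the relative codings of Weisman [W] and Mann, Manning and Weisman [MMW, Lemmas 3.1 and 3.2]. Counting nested annuli, as in Lemma 3, is an idea of Bowditch [B]. The halving in Lemma 4 is that of Frink's metrization lemma [F], which Gerasimov [G] applied to Floyd maps. The final summation follows Karlsson [K].

## 2. Three standard facts

Fix a geometrically finite action on $X$. Write $e$ for the identity of $G$, and write $g\to\infty$ when $g$ leaves every finite subset of $G$.

**Fact A** (compactification; cf. [G, Proposition 8.3.1]). *The topology of $X$ extends to a compact metrizable topology on $\overline X=G\sqcup X$ in which $G$ is a dense set of isolated points. The group acts by homeomorphisms, by left multiplication on $G$, and each convergence sequence converges to its attracting point. For any compatible metric $d$ and any $r>0$, there is a finite set $N_r\subset G$ such that*

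$$d(z,s)<r\quad\text{or}\quad d(s^{-1}z,s^{-1})<r\qquad\text{for all } s\in G\setminus N_r,\ z\in\overline X. \tag{1}$$

**Fact B** (cf. [T2, Theorem 3A]). *A parabolic point is not conical, and its maximal parabolic subgroup is its whole stabilizer.*

**Fact C** (cocompactness on pairs; [T2, Theorem 1C]). *There is $c>0$ such that any distinct $x,y\in X$ satisfy $d(gx,gy)>c$ for some $g\in G$.*

Fact A gives

$$d(g,gz)\to0\ \text{ as } g\to\infty,\qquad\text{if } z\in G \text{ or } z \text{ is a non-conical point of } X. \tag{2}$$

For $z\in G$, apply (1) with $s=g^{-1}$ and use that $z$ is isolated. For $z\in X$, a sequence violating (2) has a subsequence showing that $z$ is conical.

Since $e$ is isolated, we may decrease $c$ and then rescale $d$ so that $c=4$ and

$$d(e,z)>4\qquad\text{for all } z\in\overline X\setminus\{e\}. \tag{3}$$

Now any two distinct points of $\overline X$ can be moved more than $4$ apart: if one of them lies in $G$, move it to $e$. By compactness, for every $\delta>0$ there is a finite set $T_\delta\subset G$ such that, for $u,v\in\overline X$,

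$$d(u,v)\ge\delta\quad\Longrightarrow\quad d(tu,tv)>4\ \text{ for some } t\in T_\delta. \tag{4}$$

## 3. Paths from the action on $X$

For $k\in G$ put $d_k(u,v)=d(k^{-1}u,k^{-1}v)$. This is the metric "seen from $k$". Let $B_k(x,r)\subset\overline X$ be the open $d_k$-ball of radius $r$ about $x$. Call $s\in G$ a *step towards* $x\in\overline X$ if

$$\{s\}\cup B_s(x,3)\subset B_e(x,2).$$

A *chain towards* $x$ is a finite or infinite sequence $k_0,k_1,\dots$ in $G$, with at least two terms, such that for every non-final index $i$ we have $k_i\ne x$ and $k_i^{-1}k_{i+1}$ is a step towards $k_i^{-1}x$.

The first lemma uses only (1) and (3).

**Lemma 1.**

(a) *If $s\notin N_1$ and $d(s^{-1},s^{-1}x)\ge4$, then $s$ is a step towards $x$.*

(b) *Given a chain towards $x$, put $B_i=B_{k_i}(x,3)$. For every non-final index $i$,*

$$B_{i+1}\subset B_{k_i}(x,2)\subset B_i,\qquad\text{and}\qquad k_j\in B_i\iff j>i.$$

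*In particular, the $k_j$ are distinct, and $d_{k_j}(k_0,x)\ge3$ for all $j$.*

*Proof.* (a) Every $z\in B_s(x,3)$ has $d(s^{-1}z,s^{-1})>1$, so $d(z,s)<1$ by (1). This includes $z=x$. Hence $d(s,x)<1$ and $d(z,x)<2$.

(b) Translating the definition of a step by $k_i$ gives $\{k_{i+1}\}\cup B_{i+1}\subset B_{k_i}(x,2)$. So the $B_i$ decrease and $k_{i+1}\in B_i$. Also $k_i\notin B_i$ by (3). All the assertions follow. ∎

**Lemma 2.** *There is a set $E\subset G$ that contains a step towards every $h\in G$ and is a finite union of cosets $Pt$, each $P$ being trivial or a maximal parabolic subgroup for $X$.*

*Proof.* Since $\overline X$ is compact, it suffices to find such a set for the elements $h$ in some neighbourhood of a given $p\in\overline X$.

*Suppose $p\in G$.* Then $p$ is isolated. It is a step towards itself, because $B_p(p,3)=\{p\}$ by (3).

*Suppose $p$ is conical.* Take distinct $g_n$ with $g_n\to a$ and $g_np\to a'\ne a$. After multiplying all $g_n$ on the left by one element, we may assume $d(a,a')>4$. For some large $n$, the element $s=g_n^{-1}$ lies outside $N_1$ and satisfies $d(s^{-1},s^{-1}p)>4$. By Lemma 1(a), $s$ is a step towards every point near $p$.

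*Suppose $p$ is bounded parabolic.* Let $P$ be its stabilizer, and let $L$ be compact with $PL=X\setminus\{p\}$. Then $G=PU$, where

$$U=\{e\}\cup\{u\in G: up\in L\}.$$

By Fact B and (2), $U$ accumulates only in $L$, and $P$ accumulates only at $p$. So $\delta=\frac12d(p,U)$ is positive, and all $k\in P$ outside some finite set $P_0\subset P$ satisfy

$$d(k^{-1},p)<\delta\qquad\text{and}\qquad kT_\delta^{-1}\cap N_1=\varnothing.$$

The complement of the closed set $P_0\overline U$ is a neighbourhood of $p$. Each $h\in G$ in this neighbourhood equals $ku$ for some $k\in P\setminus P_0$ and $u\in U$. Since $d(k^{-1},u)\ge\delta$, some $t\in T_\delta$ satisfies $d(tk^{-1},tu)>4$. By Lemma 1(a), $s=kt^{-1}$ is a step towards $h$. Thus the set $PT_\delta^{-1}$ works near $p$. ∎

Fix such a set $E$. A *path* is a finite sequence $k_0,\dots,k_m$ in $G$ with every $k_i^{-1}k_{i+1}\in E$. Subpaths and left translates of paths are paths.

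**Lemma 3.** *For every finite symmetric set $F\subset G$ containing $e$, there is a constant $C$ with the following property. Any distinct $g,h\in G$ are joined by a path $g=k_0,\dots,k_m=h$ such that*

(i) *$d_{k_i}(g,h)\ge3$ for every $i$;*

(ii) *for every $n\ge0$, at most $2Cn+1$ indices $i$ satisfy $k_i\in F^n$.*

*Proof.* Start at $k_0=g$ and use Lemma 2 to extend a chain towards $h$, with steps in $E$, for as long as $k_i\ne h$. By Lemma 1(b), its terms are distinct and satisfy (i). By (2), only finitely many $k\in G$ satisfy $d_k(g,h)\ge3$. So the chain ends, at some $k_m=h$.

For $z\in G$, let $\varphi(z)$ be the number of the nested balls $B_0,\dots,B_{m-1}$ that contain $z$. Then $\varphi(k_j)=j$. By (2), the set

$$A=\{u\in G: d(u,uf)\ge1\text{ for some } f\in F\}$$

is finite. Put $C=\#A+1$.

Let $z\in G$ and $f\in F$. If $\varphi(z)\le i\le\varphi(zf)-2$, then $z\notin B_{k_i}(h,3)$, whereas $zf\in B_{i+1}\subset B_{k_i}(h,2)$. Hence $d_{k_i}(z,zf)\ge1$, and so $k_i^{-1}z\in A$. As the $k_i$ are distinct, there are at most $\#A$ such indices. Therefore $\varphi(zf)-\varphi(z)\le C$.

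Since $F$ is symmetric, $|\varphi(zf)-\varphi(z)|\le C$. Thus $k_j\in F^n$ implies $|j-\varphi(e)|\le Cn$, which proves (ii). ∎

## 4. Proof of the theorem

Apply Section 2 to $Y$ as well, and write $\rho$ for the normalized metric on $\overline Y=G\sqcup Y$. The hypothesis on parabolic subgroups is used only to show that

$$\rho(u,v)\to0\qquad\text{as } u,v\to\infty\text{ with } u^{-1}v\in E. \tag{5}$$

It suffices to check this for each of the finitely many cosets $Pt$ making up $E$. If $P$ is trivial, it is (2). Otherwise $P$ fixes a parabolic point $q\in Y$. The point $q'=t^{-1}q$ is also parabolic, and $u^{-1}v\in Pt$ gives $uq=vq'$. By Fact B and (2),

$$\rho(u,v)\le\rho(u,uq)+\rho(vq',v)\to0.$$

By (5), and by (4) for $\rho$, there is a finite symmetric set $F\ni e$ such that, for $u,v\in G$:

- **(F1)** if $u,v\notin F$ and $u^{-1}v\in E$, then $\rho(u,v)<1$;
- **(F2)** if $\rho(u,v)\ge1$, then $\rho(fu,fv)\ge4$ for some $f\in F$.

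Let $|k|$ be the least $n\ge0$ with $k\in F^n$, or $\infty$ if there is none. The *weight* of a path $k_0,\dots,k_m$ is $\sum_i2^{-|k_i|}$, where $2^{-\infty}=0$. Left translation by $f\in F$ at most doubles the weight, because $|fk|\ge|k|-1$.

**Lemma 4.** *Every path with $\rho(k_0,k_m)\ge4$ has weight at least $1/2$.*

*Proof.* Take a counterexample with $m$ minimal, and let $w<1/2$ be its weight. No vertex lies in $F$, so consecutive vertices are less than $1$ apart by (F1).

Let $j$ be the least index with $\sum_{i\le j}2^{-|k_i|}\ge w/2$. Deleting $k_j$ leaves at most two subpaths, each of weight at most $w/2$. At most two edges were removed, each of $\rho$-length less than $1$. By the triangle inequality, one of the remaining subpaths has endpoints at least $1$ apart.

By (F2), some $f\in F$ translates this subpath to a path whose endpoints are at least $4$ apart. Its weight is at most $w$, so it is a shorter counterexample. ∎

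*Proof of the theorem.* Let $C$ be the constant of Lemma 3 for this $F$, and choose $R$ with

$$\sum_{n>R}(2Cn+1)2^{-n}<\tfrac12.$$

Suppose $g,h\in G$ satisfy $\rho(g,h)\ge4$, and join them by the path of Lemma 3. If it avoided $F^R$, its weight would be less than $1/2$ by (ii), contrary to Lemma 4. So (i) gives

$$\rho(g,h)\ge4\quad\Longrightarrow\quad d_k(g,h)\ge3\ \text{ for some } k \text{ in the finite set } F^R. \tag{6}$$

Let $\Gamma$ be the closure of $\{(g,g):g\in G\}$ in $\overline X\times\overline Y$. It is compact and $G$-invariant, and it projects onto $\overline X$ because $G$ is dense.

Suppose $\Gamma$ contains $(x,y)$ and $(x,y')$ with $y\ne y'$. After a translation we may assume $\rho(y,y')>4$. Choose $g_n,h_n\in G$ with $(g_n,g_n)\to(x,y)$ and $(h_n,h_n)\to(x,y')$. Then $\rho(g_n,h_n)\ge4$ for large $n$, while $d_k(g_n,h_n)\to0$ for every fixed $k$. This contradicts (6).

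So $\Gamma$ is the graph of an equivariant map $\pi:\overline X\to\overline Y$, and $\pi$ is continuous because its graph is compact. A sequence in $G$ converging to a point of $X$ leaves every finite set, so its limit in $\overline Y$ lies in $Y$. Hence $\pi(X)\subset Y$. ∎

**Remark.** If the two actions have the same maximal parabolic subgroups, the proof gives maps in both directions extending the identity of $G$. They are mutually inverse by density. So we also recover the fact that a geometrically finite action is determined by its maximal parabolic subgroups, which is an input to the proof in [MOY].

## Appendix. Proofs of the standard facts

### Proof of Fact A

A conical point is the repelling point of the sequence in its definition. A parabolic point is the attracting or repelling point of any convergence sequence that fixes it. Passing to inverses where necessary, every point of $X$ is an attracting point. An attracting point is not isolated, since two distinct non-repelling points have distinct images that both tend to it. So $X$ is perfect, and it carries a Borel probability measure $\mu$ without atoms.

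Put $\mu_g=g_*\mu$ for $g\in G$, and let $\mu_x$ be the Dirac mass at $x\in X$. Let $G\cup\{\infty\}$ be the one-point compactification, and give $\operatorname{Prob}(X)$ the weak-* topology. Topologize $\overline X$ by the equivariant injection

$$\overline X\to(G\cup\{\infty\})\times\operatorname{Prob}(X),\qquad g\mapsto(g,\mu_g),\quad x\mapsto(\infty,\mu_x).$$

This topology is metrizable and extends that of $X$. The points of $G$ are isolated, and $G$ acts by homeomorphisms.

Let $(g_n)$ be a convergence sequence with attracting point $a$ and repelling point $b$. We claim that

$$z_n\to z\ne b\ \text{ in }\overline X\quad\Longrightarrow\quad g_nz_n\to a. \tag{7}$$

Given $\varepsilon>0$, choose a closed neighbourhood $V$ of $b$ in $X$ with $\mu_z(V)<\varepsilon$. Then $\mu_{z_n}(V)<\varepsilon$ for large $n$, and $g_n\to a$ uniformly off $V$. Hence $\mu_{g_nz_n}\to\mu_a$. No $\mu_g$ equals $\mu_a$, so the first coordinate of $g_nz_n$ tends to $\infty$. This proves (7).

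Taking $z_n=e$ gives $g_n\to a$. Hence $\overline X$ is sequentially compact and $G$ is dense.

Finally, suppose the alternative in (1) fails for distinct elements $s_n$ and points $z_n$. Pass to a subsequence so that $(s_n^{-1})$ is a convergence sequence, with $s_n^{-1}\to a$, $s_n\to b$ and $z_n\to z$. Then $d(z,b)\ge r$, so $s_n^{-1}z_n\to a$ by (7). This contradicts $d(s_n^{-1}z_n,s_n^{-1})\ge r$. ∎

### Proof of Fact B

Let $H$ be a parabolic subgroup fixing $p$. Suppose that distinct elements $g_n$ satisfy $g_n\to a$ and $g_np\to a'\ne a$. Put $r=d(a,a')/8$, and fix $k\in H$.

For large $n$, the points $g_n$ and $g_np$ are more than $7r$ apart. The element $s=g_nkg_n^{-1}$ fixes $g_np$, and $d(s^{-1}g_n,g_n)<r$ by (2). We claim that $s\in N_r$.

Otherwise (1) puts both $g_n$ and $g_np$ within $2r$ of $\{s,s^{-1}\}$, so $d(s,s^{-1})>3r$. The closed $r$-balls $V^\pm$ about $s^{\pm1}$ are then disjoint, and (1) gives $sV^+\subset V^+$ and $s^{-1}V^-\subset V^-$. Thus the positive powers of $s$ lie in $V^+$ and the negative powers in $V^-$. So $s$ has infinite order, and a convergence subsequence of $(s^j)_{j\ge1}$ has distinct attracting and repelling points. Both are fixed by $s$, by (2) and the identity $s\,s^{\pm j}=s^{\pm j}s$. Every other point tends to the attracting point, so is not fixed. Hence $s$ is loxodromic, and so is $k$, a contradiction.

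Thus each finite subset of $H$ is conjugated into $N_r$ by some $g_n$. This is impossible because $H$ is infinite. So $p$ is not conical.

If $t$ has infinite order and fixes $p$, then $t^{\pm j}\to p$ by (2). By (1), $t^jz\to p$ for every $z\ne p$, so $t$ is not loxodromic. The stabilizer of $p$ is therefore parabolic. ∎

### Proof of Fact C

We use the $G$-invariant metric

$$D(x,y)=\sup_{g\in G}d(gx,gy)$$

on $X$. This metric and the next two observations appear in work of C. Yang [CY].

First, $D$ is complete. A $D$-Cauchy sequence $(x_n)$ has a $d$-limit $x$, and $D(x_n,x)\le\liminf_mD(x_n,x_m)$.

Second, every point $p$ is $D$-isolated. If $p$ is conical, take a convergence sequence with $g_n\to a$ and $g_np\to a'\ne a$. Every $y\ne p$ has $g_ny\to a$, so $D(p,y)\ge d(a,a')$. If $p$ is bounded parabolic, with compact set $L$ as in the definition, then $D(p,y)\ge d(p,L)$ for every $y\ne p$.

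Now let $r>0$ be so small that the metric $d/r$ satisfies (3). Put

$$Z_r=\{x\in X: d(s^{-1},s^{-1}x)<4r\ \text{ for all } s\in G\setminus N_r\}.$$

By compactness of $X$, we can split $Z_r$ into finitely many pieces that have $d_s$-diameter at most $8r$ for every $s\in N_r$. For $s\notin N_r$ the same bound is automatic. So each piece has $D$-diameter at most $8r$.

We claim that $0<D(x,y)<r$ implies $x\in GZ_r$. Otherwise Lemma 1(a), applied to the metric $d/r$, provides a step towards every translate of $x$. (That lemma did not use Fact C.) We obtain an infinite chain $e=k_0,k_1,\dots$ towards $x$. By Lemma 1(b), its terms are distinct and

$$d(k_i^{-1},k_i^{-1}x)\ge3r,\qquad\text{hence}\qquad d(k_i^{-1},k_i^{-1}y)\ge2r.$$

So both $x$ and $y$ equal the repelling point of a convergence subsequence of $(k_i^{-1})$. This contradicts $x\ne y$ and proves the claim.

If Fact C fails, there are pairs with $0<D(x_n,y_n)\to0$. By the claim and the pigeonhole principle, there are infinite index sets $I_1\supset I_2\supset\cdots$ such that all $x_n$ with $n\in I_j$ have translates in a single set of $D$-diameter at most $2^{-j}$. Choose increasing indices $n_j\in I_j$. Translating the pairs $(x_{n_j},y_{n_j})$ one after another, we may assume $D(x_{n_j},x_{n_{j+1}})\le2^{-j}$ for all $j$.

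By completeness, $x_{n_j}$ and $y_{n_j}$ converge in $D$ to the same point. That point is $D$-isolated, so $x_{n_j}=y_{n_j}$ for large $j$, a contradiction. ∎
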